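# A FINITE BASIS THEOREM FOR JOINS OF CONGRUENCE DISTRIBUTIVE VARIETIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We localize the combinatorial argument behind the finite basis theorems of Baker and Willard, and apply it to varieties having a large finitely based subvariety. **Theorem A**: the join of two finitely based subvarieties of a congruence distributive variety is finitely based whenever their intersection is finitely generated. In particular, the join of a finitely based lattice variety with a finitely generated one is finitely based. **Theorem B**: a congruence meet-semidistributive variety is finitely based if it has a finitely based subvariety, of bounded depth in it, outside which its subdirectly irreducible members have bounded finite size. **Theorem C**: there is a locally finite, congruence meet-semidistributive variety which is not finitely based, although the class of its finitely subdirectly irreducible members is finitely axiomatizable. It is the join of a finitely based variety and a variety generated by a two-element algebra.

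## 1. INTRODUCTION

All languages in this paper are finite. The intersection of two finitely based varieties is finitely based. Their join need not be, even for varieties of lattices, as B. Jónsson [8] and K. Baker discovered. Since every finite lattice is finitely based, the following question is a natural one.

**Problem 1.** Let $\mathcal V$ be a finitely based variety of lattices and $\mathcal W$ the variety generated by a finite lattice. Is $\mathcal V\vee\mathcal W$ finitely based?

Jónsson [8] and Y. Y. Kang [10] gave sufficient conditions for a join of lattice varieties to be finitely based, involving modularity or restrictions on the intersection; see [6, Chapter 5]. To our knowledge Problem 1 has remained open. We answer it affirmatively, for all congruence distributive varieties. When $\mathcal V$ is trivial, the statement is Baker's theorem [1].

A second problem also has its source in Jónsson's work. He proved [9] that a congruence distributive variety is finitely based if the class of its finitely subdirectly irreducible members is finitely axiomatizable. R. Willard [14] later extended Baker's theorem to congruence meet-semidistributive varieties with a finite residual bound, which raised the question of extending Jónsson's theorem in the same way.

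**Problem 2.** Suppose that $\mathcal U$ is congruence meet-semidistributive and the class of its finitely subdirectly irreducible members is finitely axiomatizable. Is $\mathcal U$ finitely based?

Baker, G. McNulty and Ju Wang [2] obtained a positive answer under further hypotheses, the main one being bounded critical depth; see also [15]. We show that the answer in general is no, even for locally finite varieties with a semilattice operation. The same example shows that our solution to Problem 1 does not extend to the meet-semidistributive case.

Our method comes from [14]. There a Mal'cev condition and Ramsey's theorem show that a long computation of congruences can be shortened, unless all pairs from some large set can be carried onto one pair in boundedly many steps. In Section 3 we carry out this argument inside a prescribed congruence. In Section 4 we apply it to the verbal congruence of a subvariety, so that no bound is needed on the subdirectly irreducible members of that subvariety. What is needed instead is that the verbal congruence be generated in bounded depth. In the distributive case we deduce this from a theorem of Wang [13]. Section 5 shows what can happen when it fails.

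## 2. TRANSLATIONS AND DEFECTS

We use the notation of [1, 14]. A *basic translation* of an algebra $\mathbf A$ is obtained from a fundamental operation by fixing all arguments but one. A *$k$-translation* is a composition of at most $k$ basic translations. A *pair* is a two-element subset of $A$, and we write $p\in\theta$ if the members of the pair $p$ are $\theta$-related. The *links* of a finite sequence are the pairs formed by distinct consecutive entries.

For pairs $p,q$ we write $p\to_k q$ if some $k$-translation maps $p$ onto $q$. We write $p\Rightarrow_{k,n}q$ if the members of $q$ are joined by a sequence of at most $n$ links $r$, each satisfying $p\to_k r$. This relation is first-order definable. We write $p\Rightarrow_k q$ if it holds for some $n$. Depths add under composition, and by Mal'cev's lemma $q\in\operatorname{Cg}(p)$ if and only if $p\Rightarrow_k q$ for some $k$.

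**Lemma 2.1** (Willard [14, Theorem 2.1 and Lemma 3.2]). *For each congruence meet-semidistributive variety $\mathcal U$ there are finitely many ternary terms, and a first-order sentence $\Sigma$ true in $\mathcal U$, with the following property. If these terms are fundamental operations, then every model of $\Sigma$ satisfies:*

(MS) *Given $N\ge1$ sequences, each joining the members of a pair $q$, there are a pair $q'$ and a link $r_i$ of the $i$th sequence such that $q\Rightarrow_{N,2^N}q'$ and $r_i\Rightarrow_{N,2^N}q'$ for all $i$.*

We call the $r_i$ *key links*. Adjoining finitely many term operations to the language changes neither congruences nor the property of being finitely based. In Sections 3 and 4 we therefore assume that the terms of Lemma 2.1 are fundamental, and likewise Jónsson terms in the distributive case. We shall also use the following consequence of compactness: a first-order sentence true in a variety $\mathcal U$ is true in some finitely based variety containing $\mathcal U$.

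Let $\mathcal V$ be a variety with a fixed finite basis. A *$\mathcal V$-defect* of an algebra $\mathbf A$ is a pair $\{s(\bar a),t(\bar a)\}$, where $s\approx t$ belongs to the basis. The defects generate the least congruence $\lambda_{\mathcal V}$ of $\mathbf A$ whose quotient lies in $\mathcal V$. Let $\lambda^k_{\mathcal V}$ be the equivalence relation generated by the pairs $q$ such that $e\to_k q$ for some defect $e$. Then $\lambda_{\mathcal V}=\lambda^k_{\mathcal V}$ if and only if $\lambda^{k+1}_{\mathcal V}=\lambda^k_{\mathcal V}$.

We say that $\mathcal V$ has *depth at most $k$ in $\mathcal U$* if $\lambda_{\mathcal V}=\lambda^k_{\mathcal V}$ in every member of $\mathcal U$, and *bounded depth in $\mathcal U$* if this holds for some $k$. Adjoining term operations cannot increase the depth.

**Lemma 2.2.** *If $\mathcal V$ has depth at most $k$ in $\mathcal U$, then it has depth at most $k$ in some finitely based variety containing $\mathcal U$.*

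*Proof.* The $(k+1)$-translations are described by finitely many terms $f(x,\bar z)$. Take one of them, and an identity $s(\bar x)\approx t(\bar x)$ from the basis of $\mathcal V$. In the $\mathcal U$-free algebra on $\bar x,\bar z$, the elements $f(s(\bar x),\bar z)$ and $f(t(\bar x),\bar z)$ are joined by a sequence whose links are images of defects under $k$-translations. The equalities involved are finitely many identities of $\mathcal U$. Collect these for all $f$ and all $s\approx t$. Any model of the resulting identities satisfies $\lambda^{k+1}_{\mathcal V}=\lambda^k_{\mathcal V}$. □

## 3. THE BAKER–WILLARD ARGUMENT, LOCALIZED

For $m\ge1$ put

$$L=\binom{m+1}{2},\quad M=\binom{2m}{m}-1,\quad N=\binom{M+1}{2},\quad d=L(N+1)+1,\quad K=dM+N+1.$$

The next lemma is modelled on [14, Lemma 3.4 and Corollary 3.5]. The additional point is that the final pair stays inside a given congruence.

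**Lemma 3.1.** *Suppose that $\mathbf A$ satisfies* (MS), *that $Y\subseteq A$ has $m+1$ elements, and that $q_0$ is a pair with $q_0\in\operatorname{Cg}(p)$ for every pair $p\subseteq Y$. Then there are an $(m+1)$-element set $Y'$ and a pair $q\in\operatorname{Cg}(q_0)$ such that $p\Rightarrow_K q$ for every pair $p\subseteq Y'$.*

*Proof.* List the pairs in $Y$ as $p_1,\dots,p_L$. Choose a pair $q\in\operatorname{Cg}(q_0)$ and integers $n_l\ge0$ with $p_l\Rightarrow_{n_l}q$ for all $l$, making $\sum n_l$ as small as possible. If every $n_l\le K$ we are done, so assume that $n=n_1>K$.

Apply (MS) to one sequence witnessing $p_1\Rightarrow_n q$. We obtain pairs $r,q_1$ with $p_1\to_n r\Rightarrow_1q_1$ and $q\Rightarrow_1q_1$. Factor the first translation as

$$p_1\to_{n-dM}\{a_0,b_0\}\to_d\{a_1,b_1\}\to_d\cdots\to_d\{a_M,b_M\}=r.$$

Let $f_j$ be a $d(M-j)$-translation mapping $\{a_j,b_j\}$ onto $r$, and fix a sequence $S$ witnessing $r\Rightarrow_1q_1$.

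Let $0\le i<j\le M$. Each link of $S$ has the form $\{gf_j(a_j),gf_j(b_j)\}$ for a 1-translation $g$. Replace it by the image of $(a_j,a_i,b_i,b_j)$ under $gf_j$, reversed if necessary. This gives a sequence $S_{ij}$ joining the members of $q_1$. Each of its links is the image, under a $(d(M-j)+1)$-translation, of one of

$$\{a_i,a_j\},\qquad\{b_i,b_j\},\qquad\{a_i,b_i\}.$$

Apply (MS) to these $N$ sequences, obtaining key links and a pair $q_2$ with $q_1\Rightarrow_Nq_2$. Note that $q_2\in\operatorname{Cg}(q_0)$.

Suppose that the key link of some $S_{ij}$ comes from $\{a_i,b_i\}$. Then $p_1\Rightarrow_{n'}q_2$, where

$$n'=(n-dM)+di+d(M-j)+1+N\le n-d+N+1.$$

Also $p_l\Rightarrow_{n_l+N+1}q_2$ for $l>1$. The sum of the depths has decreased by at least $d-L(N+1)=1$, contrary to our choice.

Hence each key link comes from $\{a_i,a_j\}$ or from $\{b_i,b_j\}$. Since $M+1=\binom{2m}{m}$, Ramsey's theorem provides an $(m+1)$-element set $J$ of indices on which the same alternative always holds, say the first. For $i<j$ in $J$ we then have $a_i\ne a_j$ and $\{a_i,a_j\}\Rightarrow_Kq_2$. Thus $\{a_i:i\in J\}$ and $q_2$ are as required. □

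## 4. THE FINITE BASIS THEOREMS

We begin with Theorem B.

**Theorem 4.1.** *Let $\mathcal U$ be congruence meet-semidistributive, and let $\mathcal V$ be a finitely based subvariety of bounded depth in $\mathcal U$. Suppose that for some $m<\omega$, every subdirectly irreducible member of $\mathcal U$ outside $\mathcal V$ has at most $m$ elements. Then $\mathcal U$ is finitely based.*

*Proof.* We may assume $m\ge1$. Let the depth be at most $k$, take $L,K$ as in Section 3, and put $\ell=\max(k,K)+L+1$. Let $\Phi$ be a first-order sentence asserting that there exist an $(m+1)$-element set $Y$, a $\mathcal V$-defect $e$ and a pair $q$ with

$$e\Rightarrow_{\ell,2^{L+1}}q\qquad\text{and}\qquad p\Rightarrow_{\ell,2^{L+1}}q\ \text{ for every pair }p\subseteq Y.$$

In a model of $\Phi$, a congruence maximal among those not collapsing $q$ collapses neither $e$ nor any pair in $Y$. Its quotient is subdirectly irreducible, lies outside $\mathcal V$, and has more than $m$ elements. Therefore $\mathcal U\models\neg\Phi$. By compactness and Lemma 2.2, there is a finitely based variety $\mathcal H\supseteq\mathcal U$ which satisfies $\Sigma$ and $\neg\Phi$ and in which $\mathcal V$ has depth at most $k$.

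Suppose that $\mathbf A\in\mathcal H$ is subdirectly irreducible, $\mathbf A\notin\mathcal V$, and $|A|>m$. Apply Lemma 3.1 to any $m+1$ elements and a pair $q_0$ in the monolith, obtaining $Y'$ and $q$. As $\lambda_{\mathcal V}\neq0$, we have $q\in\lambda_{\mathcal V}=\lambda_{\mathcal V}^k$. So the members of $q$ are joined by $L$ sequences witnessing $p\Rightarrow_Kq$ for the pairs $p\subseteq Y'$, and by one more whose links are images of defects under $k$-translations. Applying (MS) to these $L+1$ sequences gives $\mathbf A\models\Phi$, a contradiction.

Thus every subdirectly irreducible member of $\mathcal H$ outside $\mathcal U$ has at most $m$ elements. There are finitely many of them up to isomorphism. For each, add to the basis of $\mathcal H$ an identity of $\mathcal U$ which it violates. The result is a finite basis of $\mathcal U$. □

The trivial variety, with basis $x\approx y$, has depth $0$ in every variety. So Theorem 4.1 contains Willard's theorem.

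In the distributive case we can remove the hypothesis on depth. We use two known results.

* (Jónsson [7].) If $\mathcal V\vee\mathcal W$ is congruence distributive, then each of its subdirectly irreducible members lies in $\mathcal V$ or in $\mathcal W$. The subdirectly irreducible members of a congruence distributive variety generated by a finite algebra have at most the size of that algebra.
* (Wang [13]; see also [3].) For each finitely generated congruence distributive variety there is a $k$ such that, in all of its members, $q\in\operatorname{Cg}(p)$ implies $p\Rightarrow_kq$.

**Lemma 4.2.** *Let $\mathcal V,\mathcal W$ be finitely based, and suppose that $\mathcal U=\mathcal V\vee\mathcal W$ is congruence distributive and $\mathcal V\cap\mathcal W$ is finitely generated. Then $\lambda_{\mathcal V}\cap\lambda_{\mathcal W}=0$ in every member of $\mathcal U$, and both $\mathcal V$ and $\mathcal W$ have bounded depth in $\mathcal U$.*

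*Proof.* By Jónsson's result, every subdirectly irreducible quotient of a member of $\mathcal U$ collapses $\lambda_{\mathcal V}$ or $\lambda_{\mathcal W}$. This proves the first assertion. By symmetry it remains to bound the depth of $\mathcal V$. Let $k$ be Wang's bound for $\mathcal V\cap\mathcal W$.

Let $f(x,\bar z)$ be one of the finitely many terms describing $(k+2)$-translations, and let $\mathbf F$ be $\mathcal U$-free on $x,y,\bar z$. The quotient $\mathbf F/(\lambda_{\mathcal V}\vee\lambda_{\mathcal W})$ lies in $\mathcal V\cap\mathcal W$. Hence $f(x,\bar z)$ and $f(y,\bar z)$ are joined in $\mathbf F$ by a sequence each of whose links is of one of three kinds:

1. an image of $\{x,y\}$ under a $k$-translation;
2. an image of a $\mathcal V$-defect under a $k'$-translation;
3. a pair in $\lambda_{\mathcal W}$.

We can choose one $k'$ that serves for all $f$. Put $n=\max(k,k')+1$.

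Now let $\mathbf A\in\mathcal U$, and suppose $e\to_{n+1}\{u,v\}$ for a $\mathcal V$-defect $e$. Write $e\to_{n-k-1}\{a,b\}\to_{k+2}\{u,v\}$. Mapping the appropriate sequence from $\mathbf F$ into $\mathbf A$, we obtain a sequence $u=c_0,\dots,c_r=v$. Each of its links is either in $\lambda_{\mathcal W}$ or the image of a $\mathcal V$-defect under an $(n-1)$-translation.

Let $j_0,\dots,j_s$ be Jónsson terms. Since $(u,v)\in\lambda_{\mathcal V}$ and $j_i(x,y,x)\approx x$, all the elements $j_i(u,c_h,v)$ are $\lambda_{\mathcal V}$-related to $u$. The basic translation $j_i(u,\cdot,v)$ therefore sends the links in $\lambda_{\mathcal W}$ into $\lambda_{\mathcal V}\cap\lambda_{\mathcal W}=0$. It sends the other links into $\lambda^n_{\mathcal V}$. Hence $j_i(u,u,v)$ and $j_i(u,v,v)$ are $\lambda^n_{\mathcal V}$-related for every $i$, and the remaining Jónsson identities give $(u,v)\in\lambda^n_{\mathcal V}$. Thus $\lambda^{n+1}_{\mathcal V}=\lambda^n_{\mathcal V}$. □

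**Theorem 4.3.** *Let $\mathcal V,\mathcal W$ be subvarieties of a congruence distributive variety.*

1. *If $\mathcal W$ is finitely generated, then $\mathcal V\vee\mathcal W$ is finitely based if and only if $\mathcal V$ is.*
2. *If $\mathcal V$ and $\mathcal W$ are finitely based and $\mathcal V\cap\mathcal W$ is finitely generated, then $\mathcal V\vee\mathcal W$ is finitely based.*

*Proof.* Put $\mathcal U=\mathcal V\vee\mathcal W$.

(1) By Jónsson's results, $\mathcal U$ has only finitely many subdirectly irreducible members outside $\mathcal V$, all finite. Each can be excluded by one identity of $\mathcal V$, so if $\mathcal U$ is finitely based then so is $\mathcal V$. Conversely, let $\mathcal V$ be finitely based. The variety $\mathcal W$ is finitely based by Baker's theorem, and its subvariety $\mathcal V\cap\mathcal W$ is finitely generated. Now apply Lemma 4.2 and Theorem 4.1.

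(2) Let $k$ bound the depths of $\mathcal V$ and $\mathcal W$ in $\mathcal U$. Let $\Psi$ assert that there exist a $\mathcal V$-defect $e$, a $\mathcal W$-defect $e'$ and a pair $q$ with $e\Rightarrow_{k+2,4}q$ and $e'\Rightarrow_{k+2,4}q$. By Lemma 4.2, $\mathcal U\models\neg\Psi$. Choose a finitely based variety $\mathcal H\supseteq\mathcal U$ which satisfies $\Sigma$ and $\neg\Psi$ and in which both depths are at most $k$.

Let $\mathbf A\in\mathcal H$. A pair in $\lambda_{\mathcal V}\cap\lambda_{\mathcal W}=\lambda^k_{\mathcal V}\cap\lambda^k_{\mathcal W}$ would supply two sequences, and (MS) applied to them would give $\mathbf A\models\Psi$. So there is no such pair, and $\mathbf A$ embeds in $\mathbf A/\lambda_{\mathcal V}\times\mathbf A/\lambda_{\mathcal W}\in\mathcal U$. Hence $\mathcal H=\mathcal U$. □

This proves Theorem A and solves Problem 1.

## 5. A SEMILATTICE-BASED COUNTEREXAMPLE

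The algebras in this section consist of Boolean algebras fibred over a semilattice, as in S. V. Polin's construction [12]. The absorbing point $\infty$ plays the role of zero in the flat algebras of R. McKenzie [11].

A *frame* is a structure $X=(X,\vee,o,a,E)$ such that:

* $(X,\vee)$ is a semilattice, with order $\sqsubseteq$ and least element $o$;
* $a\in X$ and $a\neq o$;
* $E\subseteq X^2$ contains $\sqsubseteq$ and is closed under coordinatewise joins.

A *path* is a finite sequence from $a$ to $o$ in which each entry is $E$-related to the next. A *cut* is a $\vee$-closed set $I\subseteq X$ such that $o\in I$, $a\notin I$, and $x\in I$ whenever $x\mathrel Ey$ for some $y\in I$. A frame with a cut has no path.

Adjoin to $X$ a new greatest element $\infty$, which is $E$-related to nothing. The algebra $\mathbf P(X)$ has universe $(X\cup\{\infty\})\times\{0,1\}$. We call $x$ the *address* and $i$ the *bit* of $(x,i)$. The operations are the constant $\top=(o,1)$ and

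$$(x,i)\wedge(y,j)=(x\vee y,\,ij),\qquad(x,i)'=(x,1-i),\qquad\sigma(x,i)=(a,i),$$

$$t((x,i),(y,j))=\begin{cases}(o,1)&\text{if }x\sqsubseteq y\ne\infty,\\(\infty,1)&\text{otherwise,}\end{cases}\qquad(x,i)\triangleright(y,j)=\begin{cases}(y,i)&\text{if }x\mathrel Ey,\\(\infty,i)&\text{otherwise,}\end{cases}$$

$$c((x,i),f_1,f_0)=\begin{cases}f_i&\text{if }x=o,\\(\infty,\text{ bit of }f_i)&\text{otherwise.}\end{cases}$$

We use the abbreviations

$$\bot=\top',\quad\Omega=t(\sigma\top,\top),\quad|f|=(f\wedge f')',\quad e(f)=t(f,f),\quad h(f)=\Omega\wedge f.$$

Thus $\Omega=(\infty,1)$, $|(x,i)|=(x,1)$ and $h(x,i)=(\infty,i)$. The value of $e(x,i)$ is $\Omega$ if $x=\infty$ and $\top$ otherwise.

Taking bits is a homomorphism onto a two-element algebra $\mathbf C$, which is term equivalent to a Boolean algebra and does not depend on $X$. If $I$ is a cut, identifying $(x,0)$ with $(x,1)$ for all $x\notin I$, including $x=\infty$, gives a congruence. Indeed, a basic translation either ignores the bit of an element with address outside $I$, or sends that element to an address outside $I$ which does not depend on the bit. Denote the quotient by $\mathbf D(X,I)$.

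Let $\mathcal K$ consist of the isomorphic copies of $\mathbf C$ and of the algebras $\mathbf D(X,I)$, and put $\mathcal U=\mathbf{HSP}(\mathcal K)$. We take finitely subdirectly irreducible algebras to be nontrivial.

**Lemma 5.1.**

1. *Every member of $\mathcal K$ is finitely subdirectly irreducible.*
2. *If $X$ has no path, then $\mathbf P(X)$ belongs to $\mathcal U$ and is not subdirectly irreducible.*
3. *If $X$ has a path, then $\mathbf P(X)\notin\mathcal U$.*

*Proof.* (1) The algebra $\mathbf C$ is simple. In $\mathbf D(X,I)$, a congruence relating elements with different addresses relates $\top$ to $\Omega$, by means of $t$. Since $\Omega=\Omega'$ it then relates $\top$ to $\bot$, and by means of $c$ it is total. Any other nonzero congruence relates $(x,0)$ to $(x,1)$ for some $x\in I$. Two such congruences, with addresses $x$ and $y$, both relate the distinct elements $(x\vee y,0)$ and $(x\vee y,1)$.

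(2) Let $I$ be the set of points from which $o$ can be reached by $E$-steps. Because $E$ is reflexive and closed under joins, $I$ is $\vee$-closed, and so it is a cut. Then $\mathbf P(X)$ is a subdirect product of $\mathbf D(X,I)$ and $\mathbf C$, and neither projection is injective.

(3) For every $n$, the members of $\mathcal K$ satisfy

$$t\big((\cdots(\sigma\top\triangleright x_1)\cdots)\triangleright x_n,\ \top\big)\approx\Omega.$$

A path with $n$ steps violates this identity in $\mathbf P(X)$. □

An $n$-generated subalgebra of $\mathbf P(X)$ has at most $2(2^{n+1}+1)$ elements, so the algebras $\mathbf P(X)$ generate a locally finite variety. Let $\mathcal H$ be defined by their common identities in at most seven variables. By Birkhoff's theorem [4], $\mathcal H$ is finitely based, and clearly $\mathcal U\subseteq\mathcal H$. Every identity used below has at most seven variables and is checked by comparing addresses and bits.

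In a member of $\mathcal H$, the operation $\wedge$ is a semilattice operation with greatest element $\top$. We write $\le$ for its order. For $x=|x|$, the *fibre* $B_x=\{f:|f|=x\}$ is a Boolean algebra under $\wedge$ and $'$, with greatest element $x$. Call $f$ *null* if $f=f\wedge f'$, that is, if $f$ is the least element of its fibre.

We shall use the following transfer principle.

(T) *Let $\varphi$ be a term of the form $t(\cdot,\cdot)$, and let $u,v$ be terms, with at most seven variables in all. Suppose that $u\approx v$ holds in $\mathbf C$, and that $\varphi=\top$ implies $u=v$ in every $\mathbf P(X)$. Then this implication holds in $\mathcal H$.*

Indeed, $\varphi$ takes only the values $\top$ and $\Omega$ in $\mathbf P(X)$, so $\varphi\wedge u\approx\varphi\wedge v$ is an identity of $\mathcal H$. For example, (T) and the identity $t(s,\top)\approx t(|s|,\top)$ show that $t(s,\top)=\top$ if and only if $|s|=\top$.

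**Lemma 5.2.** *Every subdirectly irreducible $\mathbf A\in\mathcal H$ satisfies the following universal sentences.*

(a) *If $|f|=\top$, then $f\in\{\bot,\top\}$.*

(b) *If $e(f)\ne\top$, then $f=h(f)$.*

(c) *The meet of two non-null elements is non-null.*

*Proof.* Let $\mu$ be the monolith.

(a) Let $|s|=\top$. By (T), the operation $c(s,\cdot,\cdot)$ is idempotent, commutes with the fundamental operations, and satisfies

$$c(s,c(s,f,g),k)=c(s,f,k)=c(s,f,c(s,g,k)).$$

It is thus a decomposition operation. As $\mathbf A$ is directly indecomposable, it is a projection. By (T) again, $s=c(s,\top,\bot)\in\{\bot,\top\}$.

(b) For a value $\varphi$ of $t$, put $\theta_\varphi=\{(f,g):\varphi\wedge f=\varphi\wedge g\}$. This relation contains $(\varphi,\top)$. It is a congruence, because

$$\varphi\wedge F(f_1,\dots,f_n)=\varphi\wedge F(\varphi\wedge f_1,\dots,\varphi\wedge f_n)$$

for every fundamental operation $F$. In particular, the kernel $\theta_\Omega$ of $h$ is a congruence. Put $Z=\{f:e(f)\ne\top\}$ and

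$$\rho=\{(f,g):f=g,\ \text{ or }\ f,g\in Z\text{ and }h(f)=h(g)\}.$$

We check that each basic translation $F$ preserves $\rho$.

* For $\sigma$, use $\sigma f=\sigma h(f)$.
* For $\wedge$, $'$, $t$, $\triangleright$ and the first argument of $c$, we have $e(F(f))\le e(f)$, so $F(Z)\subseteq Z$.
* Let $F$ be $c(s,\cdot,l)$ or $c(s,l,\cdot)$. If $|s|=\top$, then $F$ is constant or the identity, by (a). Otherwise $e(F(f))\le t(s,\top)\neq\top$, so $F$ maps into $Z$.

Thus $\rho$ is a congruence. Suppose $\rho\ne0$, and choose $(f,g)\in\mu$ with $f\ne g$. Then $f,g\in Z$, so $\theta_{e(f)}$ and $\theta_{e(g)}$ are nonzero and contain $\mu$. Hence $f=e(f)\wedge f=e(f)\wedge g\le g$, and symmetrically $g\le f$, a contradiction.

So $\rho=0$. If $\Omega=\top$, then $h$ is the identity and (b) is trivial. Otherwise $e(h(f))=\Omega\neq\top$, so $(f,h(f))\in\rho$ for every $f\in Z$, which proves (b).

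(c) For non-null $k$, put

$$\tau_k=\{(f,g):|f|=|g|\text{ and }k\wedge f=k\wedge g\}.$$

We show that $\tau_k$ is a congruence. Let $(f,g)\in\tau_k$ and let $F$ be a basic translation. Since $\mathbf C$ is Boolean, we always have

$$h(k\wedge F(f))=h(k\wedge F(k\wedge f)).\tag{$*$}$$

Consequently $k\wedge F(f)=k\wedge F(g)$ whenever both sides lie in $B_\Omega$, on which $h$ is the identity.

Suppose first that $F$ comes from $c$. If the first argument of $c$ in $F(f)$ is not in $B_\top$, then $F(f),F(g)\in B_\Omega$ by (b), and $(*)$ applies. If that argument is a fixed element of $B_\top$, then $F$ is constant or the identity. If it is $f$ itself and $f\in B_\top$, then $f=g$, because $k\wedge\top=k\ne k\wedge k'=k\wedge\bot$.

For the other operations $|F(f)|=|F(|f|)|$, so $|F(f)|=|F(g)|$. For $\wedge$, $'$ and $\sigma$ we have $k\wedge F(f)=k\wedge F(k\wedge f)$. For $t$ and the second argument of $\triangleright$ we have $F(f)=F(|f|)$. Finally, let $F(f)=f\triangleright l$. The elements $k\wedge F(f)$ and $k\wedge F(g)$ have the same value under $e$. If this value is not $\top$, then (b) and $(*)$ apply. If it is $\top$, then (T) gives

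$$k\wedge(f\triangleright l)=(k\wedge f)\triangleright(k\wedge l)=(k\wedge g)\triangleright(k\wedge l)=k\wedge(g\triangleright l).$$

So $\tau_k$ is a congruence. Observe that $(l,l\wedge l')\in\tau_k$ if and only if $k\wedge l$ is null.

Suppose now that $k,l$ are non-null and $k\wedge l$ is null. Then $\tau_k\ne0$, so $\mu\subseteq\tau_k$. Hence $\mu$ restricts nontrivially to some fibre, and so contains $(w,w\wedge w')$ for some non-null $w$. Then $k\wedge w$ is null, whence $\tau_w\ne0$ and $\mu\subseteq\tau_w$. This makes $w\wedge w=w$ null, a contradiction. □

**Lemma 5.3.** *A nontrivial $\mathbf A\in\mathcal H$ satisfying* (a)–(c) *is isomorphic to $\mathbf C$, to some $\mathbf D(X,I)$, or to some $\mathbf P(X)$.*

*Proof.* We have $\bot\ne\top$, since $c(\top,f,g)=f$ and $c(\bot,f,g)=g$. If $\Omega=\top$, then $|f|=|h(f)|=\top$ for all $f$, so $A=\{\bot,\top\}$. In this case (T), with $\varphi=\Omega$, shows that $\mathbf A\cong\mathbf C$.

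Assume $\Omega\ne\top$. Every value $\varphi$ of $t$ satisfies $e(\varphi)=\varphi$ and $h(\varphi)=\Omega$, so by (b) it is $\top$ or $\Omega$. Put $X=\{|f|:f\in A\}\setminus\{\Omega\}$. By (b), $|f|\in X$ if and only if $e(f)=\top$. Define

$$x\vee y=x\wedge^{\mathbf A}y,\qquad o=\top,\qquad a=\sigma\top,\qquad\infty=\Omega,\qquad x\mathrel Ey\iff e(x\triangleright y)=\top.$$

We have $a\ne o$ because $t(a,o)\ne t(o,o)$. That $X$ is a frame now follows from the identities

$$e(\sigma\top)=\top,\qquad e(f\wedge g)=e(f)\wedge e(g),\qquad e(f\triangleright(f\wedge g))=e(f\wedge g),$$
$$e(f_1\triangleright g_1)\wedge e(f_2\triangleright g_2)\le e((f_1\wedge f_2)\triangleright(g_1\wedge g_2)).$$

By (c), a fibre cannot contain two complementary non-null elements, so $B_x=\{x,x'\}$. Hence the map $\pi:\mathbf P(X)\to\mathbf A$ given by $\pi(x,1)=x$ and $\pi(x,0)=x'$ is onto. It is a homomorphism, for the following reasons.

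* It preserves $\top$ and $'$. It preserves $\wedge$ and $\sigma$ by the identities $|f|'\wedge|g|=|f|'\wedge|g|'=(|f|\wedge|g|)'$, $\sigma|f|=\sigma\top$ and $\sigma(f')=(\sigma f)'$.
* For $t$, use $t(f,g)=t(|f|,|g|)$, $t(f,f\wedge g)=e(f\wedge g)$ and $t(f,g)\le e(g)$. By (T), moreover, $t(f,g)=\top$ implies $|f|\wedge|g|=|g|$.
* For $\triangleright$, use $f'\triangleright g=(f\triangleright g)'$, $f\triangleright g=f\triangleright|g|$ and $e(f\triangleright g)\le e(f)\wedge e(g)$. If $x\mathrel Ey$, then $x\triangleright y=y$ by (T). Otherwise $x\triangleright y=h(x\triangleright y)=\Omega$ by (b).
* For $c$, the case of address $o$ is clear. If $x=|x|\ne o$, then $e(c(x,f,g))\le t(x,\top)\ne\top$, so (b) gives $c(x,f,g)=h(c(x,f,g))=h(f)$. Similarly $c(x',f,g)=h(g)$.

Let $I$ be the set of non-null members of $X\cup\{\infty\}$. The kernel of $\pi$ identifies $(x,0)$ with $(x,1)$ for $x\notin I$, and makes no other identifications. If $\infty\in I$, then applying $h$ shows that $\pi$ is injective. If $\infty\notin I$, then applying $\sigma$ gives $a\notin I$, and applying $\triangleright$ shows that $x\notin I$ and $x\mathrel Ey$ imply $y\notin I$. Also $o\in I$, and $I$ is $\vee$-closed by (c). So $I$ is a cut and $\mathbf A\cong\mathbf D(X,I)$. □

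Let $\mathcal V$ be the subvariety of $\mathcal H$ defined by $\Omega\approx\Omega'$. It is finitely based. We can now prove Theorem C.

**Theorem 5.4.** *The variety $\mathcal U$ is locally finite and congruence meet-semidistributive. Moreover:*

1. *$\mathcal U=\mathcal V\vee\mathbf{HSP}(\mathbf C)$, and $\mathbf C$ is, up to isomorphism, the only subdirectly irreducible member of $\mathcal U$ outside $\mathcal V$;*
2. *the class of finitely subdirectly irreducible members of $\mathcal U$ is $\mathcal K$, and is finitely axiomatizable;*
3. *$\mathcal U$ is not finitely based.*

*Proof.* Local finiteness was noted above, and every variety with a semilattice operation is congruence meet-semidistributive.

(1) Of the algebras in Lemma 5.3, exactly the $\mathbf D(X,I)$ satisfy $\Omega\approx\Omega'$. By Lemma 5.2 they therefore generate $\mathcal V$, and so $\mathcal U=\mathcal V\vee\mathbf{HSP}(\mathbf C)$. By Lemma 5.1, no $\mathbf P(X)$ is a subdirectly irreducible member of $\mathcal U$. Hence all subdirectly irreducible members of $\mathcal U$ lie in $\mathcal K$, and (1) follows.

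(2) The members of $\mathcal K$ satisfy (a)–(c) and

(d) $\Omega=\top$ or $\Omega=\Omega'$,

whereas no $\mathbf P(X)$ satisfies (d). By Lemma 5.3, $\mathcal K$ is axiomatized by a finite basis of $\mathcal H$, the sentences (a)–(d), and nontriviality. Its members are finitely subdirectly irreducible by Lemma 5.1.

Conversely, let $\mathbf A\in\mathcal U$ be finitely subdirectly irreducible. The principal congruences generated by finitely many pairs have a pair in common. So each finite subset of $A$ is mapped injectively into some subdirectly irreducible quotient of $\mathbf A$. These quotients lie in $\mathcal K$. Hence $\mathbf A$ satisfies the universal sentences (a)–(d), and $\mathbf A\in\mathcal K$.

(3) For $n\ge1$, let $X_n$ be the chain $\{0,\dots,n\}$ with $o=0$, $a=n$, and $x\mathrel Ey$ if and only if $x\le y+1$. This is a frame whose shortest path has $n$ steps, so $\mathbf P(X_n)\notin\mathcal U$. A nonprincipal ultraproduct of the algebras $\mathbf P(X_n)$ is isomorphic to $\mathbf P(X^*)$, where $X^*$ is the corresponding ultraproduct of frames. The frame $X^*$ has no path, so $\mathbf P(X^*)\in\mathcal U$ by Lemma 5.1. The complement of $\mathcal U$ is thus not closed under ultraproducts, and $\mathcal U$ is not finitely based. □

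## 6. CONCLUSION

Theorem 5.4 answers Problem 2 negatively. It also shows that the depth hypothesis cannot be removed from Theorem 4.1, and that distributivity cannot be weakened to meet-semidistributivity in Theorem 4.3. In the distributive case, finitely many finite subdirectly irreducible algebras never affect the existence of a finite basis. In the meet-semidistributive case, a single two-element algebra can destroy it.

Our example uses frames of unbounded size, which leaves the following question.

**Problem 3.** Does Problem 2 have a positive answer for varieties generated by a finite algebra?

Baker's theorem also has a congruence modular extension, for which Freese and McKenzie's commutator theory [5] is the main tool. This suggests another direction.

**Problem 4.** Let $\mathcal V,\mathcal W$ be subvarieties of a congruence modular variety, with $\mathcal V$ finitely based and $\mathcal W$ finitely generated and residually small. Is $\mathcal V\vee\mathcal W$ finitely based?

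## REFERENCES

[1] K. A. Baker, *Finite equational bases for finite algebras in a congruence-distributive equational class*, Adv. Math. **24** (1977), 207–243.

[2] K. A. Baker, G. F. McNulty and Ju Wang, *An extension of Willard's finite basis theorem: congruence meet-semidistributive varieties of finite critical depth*, Algebra Universalis **52** (2004), 289–302.

[3] K. A. Baker and Ju Wang, *Approximate distributive laws and finite equational bases for finite algebras in congruence-distributive varieties*, Algebra Universalis **54** (2005), 385–396.

[4] G. Birkhoff, *On the structure of abstract algebras*, Proc. Cambridge Philos. Soc. **31** (1935), 433–454.

[5] R. Freese and R. McKenzie, *Commutator Theory for Congruence Modular Varieties*, London Math. Soc. Lecture Note Ser. 125, Cambridge Univ. Press, 1987.

[6] P. Jipsen and H. Rose, *Varieties of Lattices*, Lecture Notes in Math. 1533, Springer, 1992.

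[7] B. Jónsson, *Algebras whose congruence lattices are distributive*, Math. Scand. **21** (1967), 110–121.

[8] B. Jónsson, *Sums of finitely based lattice varieties*, Adv. Math. **14** (1974), 454–468.

[9] B. Jónsson, *On finitely based varieties of algebras*, Colloq. Math. **42** (1979), 255–261.

[10] Y. Y. Kang, *Joins of finitely based lattice varieties*, Ph.D. thesis, Vanderbilt University, 1987.

[11] R. McKenzie, *The residual bounds of finite algebras*, Internat. J. Algebra Comput. **6** (1996), 1–28.

[12] S. V. Polin, *Identities in congruence lattices of universal algebras*, Mat. Zametki **22** (1977), 443–451.

[13] Ju Wang, *A proof of the Baker conjecture* (Chinese), Acta Math. Sinica **33** (1990), 626–633.

[14] R. Willard, *A finite basis theorem for residually finite, congruence meet-semidistributive varieties*, J. Symbolic Logic **65** (2000), 187–200; arXiv:math/9712291.

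[15] R. Willard, *The finite basis problem*, Contributions to General Algebra **15** (2004), 199–206.
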